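# The Kolmogorov-Sinai entropy for a fixed number of hard particles at low density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kinetic theory predicts that the Kolmogorov-Sinai entropy of $N$ hard particles of diameter $a$ behaves as $N\bar\nu A[-\ln(na^d)+B]$ at low density $n$. Existing values of $B$ rest on the Stoßzahlansatz and on further approximations. I prove the expansion for the Newtonian dynamics in a periodic box, for every fixed $N\ge2$ and every dimension $d\ge2$. The constant $B_N$ is independent of the shape of the box and is given exactly by an average over random lattices. The distribution of the rescaled stretching factor also converges. It can be found by a monotone iteration with an explicit error bound. The Stoßzahlansatz fails at every fixed $N$, but the error it makes in $B_N$ vanishes as $N\to\infty$.

## I. Introduction

Gases of hard disks or spheres are among the few many-particle systems whose chaotic properties can be calculated. Their Lyapunov exponents have been measured in simulations [1] and estimated by kinetic theory [2]. At low density the Kolmogorov-Sinai entropy is predicted to be

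$$h_{\rm KS}\approx N\bar\nu A\,[-\ln(na^d)+B],\qquad A=\frac{d-1}2, \tag{1}$$

where $\bar\nu$ is the collision frequency of one particle.

The coefficient $A$ is due to van Beijeren et al. [3]. De Wijn [4] showed that $B$ depends on earlier collisions, and by truncating an iteration obtained $B=1.47\pm0.11$ for $d=2$ and $0.35\pm0.08$ for $d=3$. De Wijn and van Beijeren [5] later found $1.341$ and $0.247$ from an approximate equation for the eigenvalues of the curvature tensor. The simulation values quoted in both papers are $1.366\pm0.005$ and $0.29\pm0.01$.

These calculations take $N$ large and assume the Stoßzahlansatz. If the density is lowered at fixed $N$, however, the mean free path outgrows the periodic box, and this assumption fails. The consequences are known for $N=2$, which is a periodic Lorentz gas. There Chernov [6] showed that the term after the logarithm is bounded. Dahlqvist [7] found its limit for disks, and Boca and Zaharescu [8] proved his value. Marklof and Strömbergsson [9,10] obtained the collision statistics in every dimension. I know of no published proof that the constant term exists for any $N\ge3$.

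In this paper I prove, with no assumption of molecular chaos or ergodicity, that for every $N\ge2$ and $d\ge2$

$$h_{\rm KS}=N\bar\nu A\,[-\ln(na^d)+B_N+o(1)]\qquad\text{as } na^d\to0, \tag{2}$$

with $B_N$ given by Eq. (22). I also prove that the distribution of the rescaled single-collision stretching factor converges, and that $B_N-B_N^{\rm S}\to0$ as $N\to\infty$. Here $B_N^{\rm S}$ is the exact constant for $N$ particles under the Stoßzahlansatz, whose large-$N$ value is the $B$ of Refs. [4,5].

Sections II and III set out the averages and the tangent dynamics. Section IV bounds the influence of the distant past on the stretching factor. The limiting distributions are derived in Sec. V, and the results follow in Sec. VI.

## II. Lyapunov exponents

The particles have unit mass and move in the box $\mathbb R^d/\mathbb L$, where $\mathbb L$ is any lattice of unit cell volume. Thus $n=N$, and low density means $\epsilon=a^d\to0$. Time is measured in units of $a^{1-d}$, so that free flights last a time of order one.

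In equilibrium, denoted by $\langle\cdot\rangle$, the positions are uniform over nonoverlapping configurations and the velocities are independent standard Gaussians. Let $\mu_1(T)\ge\mu_2(T)\ge\dots$ be the singular values of the derivative $\mathsf M$ of the flow over a time $T$. The exponents come in opposite pairs, so the mean sum of the positive ones is

$$h_{\rm KS}=\lim_{T\to\infty}\frac1T\Big\langle\sum_{k=1}^{dN}\ln\mu_k(T)\Big\rangle . \tag{3}$$

This sum equals the entropy by Pesin's formula, which holds for semi-dispersing billiards [6,11].

Throughout, $\bar\nu$ is the exact mean collision frequency. The ratio $h_{\rm KS}/\bar\nu$ is unchanged when the velocities are rescaled or shifted. The results therefore also hold at fixed energy and momentum.

At a collision of particles $i$ and $j$, write $\hat{\boldsymbol\sigma}=(\mathbf r_i-\mathbf r_j)/a$, $\mathbf g=\mathbf v_i-\mathbf v_j$, $g=|\mathbf g|$ and $\cos\theta=|\hat{\boldsymbol\sigma}\cdot\mathbf g|/g$. The *collision distribution* $\langle\cdot\rangle_c$ is the equilibrium distribution on outgoing contact states, weighted by $\hat{\boldsymbol\sigma}\cdot\mathbf g>0$. It is invariant under the map from one collision to the next. For any function $\varphi$ of the trajectory as seen from a collision,

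$$\Big\langle\sum_{0<t_c<T}\varphi(c)\Big\rangle=\frac{N\bar\nu T}2\,\langle\varphi\rangle_c . \tag{4}$$

Ignoring overlaps with the remaining particles changes these distributions by $o(1)$ in total variation. For small $a$ the true densities are at most twice the simplified ones. In particular,

$$\bar\nu\to\bar\nu_0=(N-1)\frac{2\pi^{(d-1)/2}}{\Gamma(d/2)} . \tag{5}$$

## III. Dynamics in tangent space

Let $\delta\mathbf x=a^{d-1}\delta\mathbf r$ and $\delta\mathbf v$ be the $dN$-dimensional perturbations. In free flight $\delta\dot{\mathbf x}=\delta\mathbf v$. At a collision [4,5],

$$\delta\mathbf x'=\mathcal O\,\delta\mathbf x,\qquad \delta\mathbf v'=\mathcal O\,(\delta\mathbf v+\epsilon^{-1}EKE^T\delta\mathbf x). \tag{6}$$

The orthogonal matrix $\mathcal O$ exchanges the components of $i$ and $j$ along $\hat{\boldsymbol\sigma}$. The isometry $E$ maps a vector $\mathbf y$ normal to the incoming $\mathbf g$ to $(\mathbf y,-\mathbf y)/\sqrt2$ in the slots $i,j$. The symmetric matrix $K$ has the eigenvalue $2g/\cos\theta$ once and the eigenvalue $2g\cos\theta$ with multiplicity $d-2$.

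Following Sinai's method of wave fronts, consider a *point source*, that is, all perturbations with $\delta\mathbf x=0$ at some launch time. Later on they satisfy $\delta\mathbf x=\mathcal W\delta\mathbf v$. A flight of duration $\tau$ adds $\tau I$ to $\mathcal W$, and a collision gives

$$\mathcal W'=\mathcal O\big[\mathcal W-\mathcal WE(\epsilon K^{-1}+w)^{-1}E^T\mathcal W\big]\mathcal O,\qquad w=E^T\mathcal WE . \tag{7}$$

The bracket equals $(\mathcal W^{-1}+\epsilon^{-1}EKE^T)^{-1}$, so the map preserves the order of positive matrices. Since $w>0$, it extends continuously to $\epsilon=0$.

Let $t$ be the time since the launch. Let $s_l$ be the smaller of $t$ and the time since the last collision of particle $l$. Induction over the collisions gives

$$\operatorname{diag}(s_l)\le\mathcal W\le tI . \tag{8}$$

Two consequences will be needed. First, $|\delta\mathbf x|$ never decreases. Second, during a flight of duration $\tau$ between successive collisions of the system, $|\delta\mathbf v|$ is at most $1/\tau$ times the final value of $|\delta\mathbf x|$.

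## IV. Stretching factor

### A. Relation to the entropy

Launch a point source at a time $T$ before a given collision, and call the resulting matrix $w_T$. The collision multiplies volumes in $\delta\mathbf v$ by

$$\Lambda_T=\det(1+\epsilon^{-1}Kw_T). \tag{9}$$

By monotonicity, $\Lambda_T$ increases with $T$. Its limit $\Lambda$ is the single-collision stretching factor. Write

$$\ell(T)=\langle\ln\Lambda_T\rangle_c,\qquad \bar\ell(T)=\frac1T\int_0^T\ell(t)\,dt .$$

Let $\mathsf B=\partial\mathbf x(T)/\partial\mathbf v(0)$ and $J(0,T)=|\det\mathsf B|$. Then $J$ is $\det\mathcal W(T)$ times the product of the factors (9), and Eq. (4) gives

$$\langle\ln J(0,T)\rangle=\langle\ln\det\mathcal W(T)\rangle+\tfrac12N\bar\nu T\,\bar\ell(T). \tag{10}$$

Let $u_l(t)$ be the smaller of $T$ and the time from $t$ to the nearest past or future collision of particle $l$. By stationarity, $u_l<s\le T$ has probability at most $2\bar\nu s$. For $\bar\nu T\ge1$ it follows that

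$$\langle\ln(1/u_l)\rangle\le\ln(2e\bar\nu). \tag{11}$$

The first term on the right of Eq. (10) is therefore $O(\ln T)$.

Because $\mathsf M$ is symplectic, it factorizes as

$$\mathsf M=\begin{pmatrix}I&0\\ \mathcal W_-^{-1}&I\end{pmatrix}\begin{pmatrix}0&\mathsf B\\-\mathsf B^{-T}&0\end{pmatrix}\begin{pmatrix}I&0\\ \mathcal W_+^{-1}&I\end{pmatrix}.$$

Here $\mathcal W_-=\mathcal W(T)$, and $\mathcal W_+$ is the corresponding matrix at time $0$ for the reversed motion. By Sec. III, the norms of $\mathcal W_\pm^{-1}$ and $\mathsf B^{-1}$ are bounded by the largest $1/u_l$ at the two ends. The sum in Eq. (3) thus differs from $\ln J$ by a quantity with bounded mean. This recovers the known formula

$$h_{\rm KS}=\tfrac12N\bar\nu\,\ell(\infty). \tag{12}$$

### B. Influence of the distant past

Composing two successive tangent maps gives

$$J(0,t+T)=J(0,t)\,J(t,t+T)\,\det(\mathcal W_-^{-1}+\mathcal W_+^{-1}).$$

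Now both matrices are taken at time $t$, with sources at $0$ and at $t+T$. For $t\ge T$ the last determinant is at most $\prod_l(2/u_l)^d$.

Apply this repeatedly, average with Eq. (11), and use Eq. (10) with $\mathcal W\le TI$. The result is

$$\tfrac12N\bar\nu T\,\ell(\infty)\le dN\ln T+\tfrac12N\bar\nu T\,\bar\ell(T)+dN\ln(4e\bar\nu).$$

Hence, for $\bar\nu T\ge1$,

$$\bar\ell(T)\le\ell(T)\le\ell(\infty)\le\bar\ell(T)+\eta(\bar\nu T),\qquad \eta(\Theta)=\frac{2d\ln(4e\Theta)}\Theta . \tag{13}$$

The error is independent of $N$ and of the density, and the derivation used only the stationarity of the collision sequence.

Let $\tau$ be the time since the previous collision in the system. Equation (8) gives

$$\min(\tau,T)^{d-1}\det K\le\epsilon^{d-1}\Lambda_T\le\det(\epsilon+TK). \tag{14}$$

Suppose a stationary sequence has integrable $\ln\tau$ and integrable logarithms of the eigenvalues of $K$. One may then let $\epsilon\to0$ in Eq. (13) with the sequence held fixed, by dominated convergence. So Eq. (13) also holds for the recursion (7) at $\epsilon=0$, with $\det(Kw_T)$ in place of $\Lambda_T$.

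## V. Distribution functions

By Eq. (13), only the statistics of finitely many collisions are needed. For $N=2$ these are given in Refs. [9,10], whose description by lattices I adopt. Several independent lattices also appear in Ref. [12], for a single particle among fixed scatterers.

### A. Pair lattices

Choose a rotation $R(\mathbf g)$ that takes $\mathbf g$ to $g\,\mathbf e_1$. It should depend only on the direction of $\mathbf g$, and be smooth except at one direction. Let $D=\operatorname{diag}(a^{d-1},a^{-1},\dots,a^{-1})$. To the pair $p=(i,j)$, with $i<j$, attach the affine lattice

$$L_p=D\,R(\mathbf g_p)\,(\mathbb L-\mathbf r_i+\mathbf r_j). \tag{15}$$

Write its points as $(y_1,\mathbf y_\perp)$. In free flight the lattice slides along $-\mathbf e_1$ with speed $g_p$. The pair collides when a point with $\mathbf y_\perp=\mathbf b$ and $b<1$ reaches $y_1=\epsilon\sqrt{1-b^2}$. The collision normal is then

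$$\hat{\boldsymbol\sigma}=-R^{-1}\big(\sqrt{1-b^2},\mathbf b\big). \tag{16}$$

A collision changes the lattices of the $2N-3$ pairs that contain $i$ or $j$. The pair $(i,j)$ itself is left with the linear lattice $DR(\mathbf g')\mathbb L$, translated by $-(\epsilon(R\hat{\boldsymbol\sigma})_1,(R\hat{\boldsymbol\sigma})_\perp)$, where now $R=R(\mathbf g')$. The image of the origin has just been passed and is discarded.

I call this linear lattice and the other $2N-4$ affine ones the *new lattices* of the collision. At the start, all lattices count as new. The initial data and the new lattices determine the collision sequence exactly.

A *random* linear or affine lattice is one of unit cell volume, drawn from the invariant (Haar) probability measure. Three known facts are used.

1. **Equidistribution** (Ref. [9], Sec. 5). Let $\mathbf g$ have a probability density, and let $\mathbf r$ be fixed and outside the rational span of $\mathbb L$. As $a\to0$, $DR(\mathbf g)(\mathbb L-\mathbf r)$ converges in distribution, jointly with $\mathbf g$, to a random affine lattice independent of $\mathbf g$. For $\mathbf r=0$ the limit is a random linear lattice.

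2. **Mixing.** Let $U(\mathbf c)$ be the shear $(y_1,\mathbf y_\perp)\mapsto(y_1,\mathbf y_\perp-y_1\mathbf c)$. For $\mathbf c\ne0$ the flow $U(s\mathbf c)$ is mixing on both spaces of lattices. This is the Howe-Moore theorem [13], since $SL_d(\mathbb R)$ acts ergodically on both.

3. **Siegel's formula** [14]. The nonzero vectors of a random linear lattice have mean density $1$, and the primitive ones have mean density $1/\zeta(d)$. Consequently the one- and two-point densities of a random affine lattice both equal $1$.

Define the *lattice process* by the collision rules above at $\epsilon=0$, with all new lattices random and independent. It can start at a collision, with a uniformly chosen pair, and with $\hat{\boldsymbol\sigma}$ and the velocities drawn from the limiting collision distribution. It can also start in equilibrium, with Gaussian velocities and all lattices affine.

The next three subsections prove the following statement.

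*For either start and every $k$, the initial normal and velocities, together with the new lattices up to the $k$-th collision, converge in distribution to those of the lattice process as $a\to0$.*

### B. Averaging over shears

Change the relative velocity of a pair by $\epsilon s\mathbf h+o(\epsilon)$, and its relative position by $o(a)$. Then $R$ is multiplied by a rotation $1+O(\epsilon)$. Conjugation with $D$ magnifies the $(\perp,1)$ entries of this rotation by $1/\epsilon$ and magnifies no others. Up to an affine map that tends to the identity, therefore,

$$L_p\mapsto U(s\mathbf c_p)L_p,\qquad \mathbf c_p=(R\mathbf h)_\perp/g_p . \tag{17}$$

Let $f$ be a continuous, compactly supported function of the lattices of several pairs. Let $\bar f$ be its mean over independent random lattices, and put

$$f_S=\frac1S\int_0^S f\big((U(s\mathbf c_p)L_p)_p\big)\,ds .$$

Products of mixing flows are ergodic. If all $\mathbf c_p\ne0$, the mean of $|f_S-\bar f|$ over random lattices thus tends to zero as $S\to\infty$.

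Now let $F$ be a bounded function of other variables. Suppose the initial state can be perturbed, with a parameter $0\le s\le S$, so that as $a\to0$:

- the probability measure on the support of $F$ is asymptotically preserved;
- $F$ changes by $o(1)$;
- the lattices in $f$ change as in Eq. (17).

Averaging over $s$ gives $\langle Ff\rangle=\langle Ff_S\rangle+o(1)$, where the brackets refer to the chosen start. Hence

$$\big|\langle Ff\rangle-\langle F\rangle\bar f\big|\le\big\langle|F|\,|f_S-\bar f|\big\rangle+o(1). \tag{18}$$

To estimate the right-hand side, $|F|$ can be replaced by an upper bound. One then needs only the distribution of the $\mathbf c_p$ and of the lattices in $f$, and not their correlation with $F$.

### C. The distribution at one instant

This is the case $k=0$. Label the particles so that the pair in contact, if there is one, is $(1,2)$. Fact 1 gives the claim for this pair. I add the particles $m=3,\dots,N$ one at a time.

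First consider only the lattices $L_{1m},\dots,L_{m-1,m}$. Fix $\hat{\boldsymbol\sigma}$, the positions, and the velocities $\mathbf v_m,\dots,\mathbf v_N$. The relative positions are almost surely irrational. The relative velocities $\mathbf v_l-\mathbf v_m$ with $l<m$ have a joint density, which can be approximated in $L^1$ by finite sums of products.

Fact 1, applied to each factor, shows that these lattices become random and independent of each other, of $\hat{\boldsymbol\sigma}$ and of the velocities. For a start at a collision, $\mathbf r_2=\mathbf r_1-a\hat{\boldsymbol\sigma}$. This merely translates $L_{2m}$ by a convergent vector, which preserves the Haar measure.

Next let $f$ depend on these lattices. Let $F$ be a bounded continuous function of $\hat{\boldsymbol\sigma}$, the velocities, and the lattices among the particles $1,\dots,m-1$. Perturb $\mathbf v_m$ by $\epsilon s\,\mathbf e_1$.

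This changes the measure by $o(1)$ in total variation and leaves the lattices in $F$ untouched. It shears those in $f$, with $\mathbf c_p\neq0$ almost surely. By the preceding two paragraphs, the right-hand side of Eq. (18) vanishes when $a\to0$ and then $S\to\infty$. This completes the induction on $m$.

### D. The distribution along a trajectory

Assume the claim for $k-1$. Let $\omega$ denote the initial normal and velocities, together with the new lattices up to collision $k-1$.

Call $\omega$ *regular* if, under the rules at $\epsilon=0$:

- the next $k$ collisions occur at distinct, finite, positive times;
- no lattice point lies on the boundary of the cylinder $|\mathbf y_\perp|\le1$ swept by its pair, except the colliding points, which have $b<1$, and the discarded ones;
- all relative velocities before collision $k$ are nonzero and lie where $R$ is smooth.

Regular points form an open set. On it, the times, pairs, normals and velocities of the first $k$ collisions are continuous in $(\omega,\epsilon)$ at $\epsilon=0$.

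This set has probability one in the limit. Almost surely $\mathbf e_1$ is totally irrational for each lattice, so every pair has a next collision. By fact 3, a newly drawn lattice avoids any null set fixed by the other data, which excludes ties and boundary points.

For the condition on the velocities, note the following domination. The outgoing state at any given collision has exactly the collision distribution, if the start is at a collision. For the equilibrium start, Eq. (4) bounds its distribution, on the event that it occurs before time $T$, by $N\bar\nu T/2$ times the collision distribution. In both cases the limiting velocities have a density.

Let $F(\omega)$ be continuous, with compact support in the regular set, and with a fixed pair $(i,j)$ at collision $k$. Let $f$ be a function of the new lattices of that collision.

**The perturbation.** Fix the initial positions. Since $\mathsf B$ is invertible, the initial velocities can locally be replaced as coordinates by the time $t_k$, the normal $\hat{\boldsymbol\sigma}_k$, and the positions at $t_k$ of all particles other than $j$. In these coordinates the probability density is proportional to

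$$\frac{|\hat{\boldsymbol\sigma}_k\cdot\mathbf g_k|\;e^{-|\mathbf v(0)|^2/2}}{J(0,t_k)}, \tag{19}$$

with an extra factor $\hat{\boldsymbol\sigma}_0\cdot\mathbf g_0$ for a start at a collision. Choose an antisymmetric matrix $\Omega\ne0$, and replace $\hat{\boldsymbol\sigma}_k$ by $e^{\epsilon s\Omega}\hat{\boldsymbol\sigma}_k$. Keep the other coordinates fixed.

**Effect on the past.** The derivative with respect to $s$ belongs to the point source launched at time $0$. At $t_k$ it has $|\delta\mathbf r|=O(a\epsilon)$, that is, $|\delta\mathbf x|=O(\epsilon^2)$. By Sec. III, the same bound holds at all earlier times, and $|\delta\mathbf v|=O(\epsilon^2)$ on every flight.

The collisions are not grazing, so the positions at the collision instants also change by $O(a\epsilon)$. By Eq. (15), each lattice in $\omega$ then changes by an affine map $1+O(\epsilon)$.

Thus $\omega$ moves by $O(\epsilon S)$ and stays in a compact set of regular points. For small $a$ no collision appears or disappears, and the perturbation can be continued over $|s|\le S$.

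**Effect on the measure.** The rotation preserves the volume element of the coordinates. By Eqs. (7) and (9), $\epsilon^{(d-1)(k-1)}J(0,t_k)$ is positive and continuous in $(\omega,\epsilon)$ at $\epsilon=0$. The density (19) therefore changes by a factor $1+o(1)$, uniformly on the compact set.

**Effect on the new lattices.** The positions at collision $k$ change by $o(a)$. The outgoing velocities of $i$ and $j$ change by $\pm\epsilon s\mathbf h+O(\epsilon^2)$, and the others by $O(\epsilon^2)$. Here

$$\mathbf h=-(\Omega\hat{\boldsymbol\sigma}\cdot\mathbf g)\,\hat{\boldsymbol\sigma}-(\hat{\boldsymbol\sigma}\cdot\mathbf g)\,\Omega\hat{\boldsymbol\sigma},$$

with the normal and incoming relative velocity of collision $k$.

Under the collision distribution $\mathbf h$ is almost surely nonzero. It is normal to $\mathbf g'$, because $g'$ does not depend on $\hat{\boldsymbol\sigma}$. It is almost surely not parallel to $\mathbf v_i'-\mathbf v_l$ or $\mathbf v_j'-\mathbf v_l$ for a third particle $l$. So all the new lattices are sheared as in Eq. (17), with $\mathbf c_p\ne0$.

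Equation (18) now applies. The function $f_S$ depends only on the outgoing state at collision $k$, and $t_k$ is bounded on the support of $F$. By the domination above,

$$\big|\langle Ff\rangle-\langle F\rangle\bar f\big|\le C_F\,\langle|f_S-\bar f|\rangle_c+o(1).$$

By Sec. V C, this vanishes when $a\to0$ and then $S\to\infty$. The claim is proved for $k$.

The collision sequence of the lattice process, started at a collision, is a limit of stationary sequences. It is therefore stationary and can be extended to the past. Its flight times are positive, so by recurrence only finitely many collisions occur in a finite time.

Likewise, the process started in equilibrium is stationary in time. Equation (4) passes to the limit, with frequency $\bar\nu_0$. To see this, take first continuous functions $\varphi$ that vanish when too many collisions occur nearby, and then remove that restriction.

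### E. The distribution of the stretching factor

The quantity $\epsilon^{d-1}\Lambda_T=\det(\epsilon+Kw_T)$ is continuous in $\epsilon$ and in the preceding collision data. It therefore converges in distribution to $\det(Kw_T)$, computed for the lattice process from Eq. (7) at $\epsilon=0$.

To obtain convergence of the mean logarithm, I show that the bounds (14) have uniformly integrable logarithms. The logarithms of the eigenvalues of $K$ have bounded second moments, by the explicit form of the collision distribution. It remains to show that a flight shorter than $\delta$ has probability at most $C\delta$, uniformly in $a$.

If the flight ends in a collision of a different pair, one member of that pair did not take part in the initial collision. Its position has a bounded density and must lie in a tube of volume at most $Cg_p\delta$.

If the same pair collides again, $\mathbf g'$ must point within an angle $Ca/|\boldsymbol\gamma|$ of a vector $\boldsymbol\gamma\in\mathbb L$ with $0<|\boldsymbol\gamma|\le2g\delta a^{1-d}$. Given $g$, this has probability at most $C\sum_{\boldsymbol\gamma}(a/|\boldsymbol\gamma|)^{d-1}\le C'g\delta$. Averaging over the velocities proves the bound.

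Writing $\langle\cdot\rangle_0$ for the collision average in the lattice process, one obtains

$$\ell(T)+(d-1)\ln\epsilon\;\longrightarrow\;\langle\ln\det(Kw_T)\rangle_0 . \tag{20}$$

The error in Eq. (13) is uniform in $a$, so the limits $a\to0$ and $T\to\infty$ commute. With $w=\lim_{T\to\infty} w_T$,

$$\ell(\infty)+(d-1)\ln\epsilon\;\longrightarrow\;\langle\ln\det(Kw)\rangle_0, \tag{21}$$

and the right-hand side is finite.

Moreover, $\ln\Lambda-\ln\Lambda_T$ is nonnegative and has mean at most $\eta(\bar\nu T)$. The same holds in the lattice process. Hence $\epsilon^{d-1}\Lambda$ converges in distribution to $\det(Kw)$.

## VI. Results and discussion

### A. The constant term

Equations (12) and (21), with $na^d=N\epsilon$, prove Eq. (2) with

$$B_N=\ln N+\frac{\langle\ln\det(Kw)\rangle_0}{d-1}=\beta_d+\ln\frac N{N-1}+\frac{\langle\ln\det(\bar\nu_0w)\rangle_0}{d-1}. \tag{22}$$

The second form uses $\langle\ln g\rangle_0=\ln2+\frac12\psi(\frac{d+1}2)$ and $\langle\ln\cos\theta\rangle_0=-\frac12[\gamma+\psi(\frac{d+1}2)]$, where $\psi$ is the digamma function and $\gamma$ is Euler's constant. These give

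$$\beta_d=\ln\frac{2\Gamma(d/2)}{\pi^{(d-1)/2}}+\frac{2\psi(\frac{d+1}2)-(d-3)\gamma}{2(d-1)},$$

so that $\beta_2\approx0.446$ and $\beta_3\approx-0.361$. The lattice process makes no reference to $\mathbb L$, so $B_N$ is the same for all shapes of the box.

Let $B_N(T)$ be given by Eq. (22) with $w_T$ in place of $w$. It is obtained by iterating Eq. (7) from $\mathcal W=0$ over a time $T$. By Eq. (13), for $\bar\nu_0T\ge1$,

$$B_N(T)\le B_N\le B_N(T)+\frac{2d}{d-1}\,\frac{\ln(4e\bar\nu_0T)}{\bar\nu_0T}. \tag{23}$$

This is an error bound, uniform in $N$, for an iteration of the kind proposed in Ref. [4].

The trace balance of Ref. [4] also becomes an inequality. The matrix $\mathcal W$ equals $tI$ on the $d+1$ dimensions spanned by the uniform translations and the velocity vector. On their complement the trace grows at the rate $dN-d-1$. At a collision it drops by $\operatorname{tr}(w^{-1}E^T\mathcal W^2E)\ge\operatorname{tr}w$.

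Since the trace stays nonnegative, $\frac12N\bar\nu_0\langle\operatorname{tr}w\rangle_0\le dN-d-1$. Concavity of the logarithm then gives

$$B_N\le\beta_d+\ln\frac{2(dN-d-1)}{(N-1)(d-1)} . \tag{24}$$

For all $N$, this is below $1.84$ for disks and below $0.74$ for spheres. The logarithm tends to $\ln4$ and $\ln3$, the terms anticipated by Dorfman (see Ref. [4]). The bound is weaker than the estimates in the Introduction, but it holds for the actual dynamics.

### B. Failure of the Stoßzahlansatz

The Stoßzahlansatz amounts to replacing every new lattice by a Poisson process of unit density. The result is Kac's collision process [15]. Equation (22), evaluated for this process, defines $B_N^{\rm S}$.

The two processes differ for every $N$. After a collision, convexity of the cylinder implies that only a primitive vector of the new linear lattice can be hit first. By fact 3, the initial rate of recollision is then at most $1/\zeta(d)$ times the Boltzmann rate.

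For two disks the effect on the constant is explicit. In that case $Kw=2\lambda/\cos\theta$, where the relative free path $\lambda$ has mean $1/2$. Boca and Zaharescu [8] proved that

$$\ln\langle\lambda\rangle_0-\langle\ln\lambda\rangle_0=3\ln2-\frac{9\zeta(3)}{4\zeta(2)},$$

whereas exponential free paths give $\gamma$. Equation (22) yields

$$B_{N=2}=1-3\ln2+\frac{9\zeta(3)}{4\zeta(2)}\approx0.565,\qquad B^{\rm S}_{N=2}=1-\gamma\approx0.423 . \tag{25}$$

The first value reproduces Dahlqvist's result [7].

### C. Many particles

I now show that the discrepancy disappears for large $N$. The product $Kw$ is invariant under a rescaling of the velocities, so the energy may be fixed at $\sum_l|\mathbf v_l|^2=dN$. The two processes then have the same distribution of $K$ and the same frequency $\bar\nu$, of order $N$.

Start both in equilibrium with equal velocities, and run them for a time $T=\Theta/\bar\nu$. In this subsection, constants depend only on $d$ and $\Theta$.

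**Collision rates.** Given the history of the lattice process, each current lattice is conditioned only on having no point in the cylinder it has swept. This cylinder has volume $z\le Cg_pT=O(N^{-1/2})$. By fact 3, the pair collides with impact vector in $d\mathbf b$ at a rate $\rho\,g_p\,d\mathbf b$, where

$$1-z\le\rho\le\frac1{1-z}. \tag{26}$$

The lower bound may fail for the pairs whose members last collided with each other. These pairs are disjoint. In Kac's process $\rho=1$.

**Coupling.** A particle is *marked* once it takes part, in either process, in a collision that the other process does not share. Let unmarked pairs collide in both processes together, at the rate $\min(\rho,1)\,g_p\,d\mathbf b$. All other collisions are unshared. Unmarked particles keep equal velocities in the two processes.

By Eq. (26) and the fixed energy, unshared collisions between unmarked particles occur at a total rate of at most

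$$CT\sum_pg_p^2+C\sum_l|\mathbf v_l|=O(N).$$

A marked particle $l$ collides at a rate of at most $CN(1+|\mathbf v_l|)$.

Let $m(t)$ be the mean number of unshared collisions up to time $t$. Both processes are stationary, so their one-particle velocity distributions have Gaussian tails. Treating speeds below and above $V\ge1$ separately gives

$$\dot m\le CN\big(1+Vm+Ne^{-V^2/4}\big).$$

Hence $m(T)/N\le Ce^{CV}(N^{-1}+e^{-V^2/4})$. Letting $N\to\infty$ and then $V\to\infty$ shows that $m(T)=o(N)$.

**Comparison of the stretching factors.** At $\epsilon=0$, Eq. (7) is the Kalman formula for a conditional covariance. Let $\mathbf X$ be a Brownian motion in $\mathbb R^{dN}$ that starts at $0$ and is multiplied by $\mathcal O$ at each collision. Just before collision $c$, observe $Y_c=E^T\mathbf X$. Then $w_c$ is the covariance of $Y_c$ given the earlier observations, and

$$\sum_c\ln\det(w_c/T)=\ln\det\big[\operatorname{Cov}(Y)/T\big]. \tag{27}$$

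The right-hand side may be evaluated by conditioning in any order. Take the shared collisions first. Their ancestors are all shared, so their contribution is the same in the two processes.

Then take the unshared collisions in order of time. Consider one of them, between $i$ and $j$. The Brownian increments of these particles since their previous collisions, or since time $0$, are independent of all observations used so far. The conditional covariance therefore lies between $s_c=(s_i+s_j)/2$ and $T$ times the identity.

It follows that the two sums (27) differ by at most $(d-1)\sum|\ln(s_c/T)|$, summed over the unshared collisions of both processes.

By Eq. (26), a free flight of particle $l$ ends within a time $\delta T$ with probability at most $C\delta(1+|\mathbf v_l|)$. The sum of $1+|\mathbf v_l|$ over all flights has mean at most $CN$. Hence $\sum_c\ln^2(s_c/T)$ has mean at most $CN$ in each process. By the Cauchy-Schwarz inequality, the mean difference of the two sums is at most $C\sqrt{Nm(T)}=o(N)$.

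The mean number of collisions is $N\Theta/2$. Equations (4) and (13) now give $\limsup_N|B_N-B_N^{\rm S}|\le\eta(\Theta)/(d-1)$. Since $\Theta$ is arbitrary,

$$\lim_{N\to\infty}\big(B_N-B_N^{\rm S}\big)=0 . \tag{28}$$

## VII. Conclusions

The two-term expansion of the Kolmogorov-Sinai entropy holds for the deterministic motion of any fixed number of hard particles in a periodic box. Its constant is given exactly by Eq. (22), and the rescaled stretching factor has a limiting distribution. The constant is governed by lattice statistics and does not depend on the shape of the box. By Eq. (28), the Stoßzahlansatz used in Refs. [3–5] gives the correct constant asymptotically when the low-density limit is taken first and $N$ then grows.

Some questions are not settled here. The proof gives no rate for the remainder in Eq. (2) or for the limit (28). The convergence of $B_N^{\rm S}$ itself, which kinetic theory assumes, is not proved. I have also not evaluated $B_N$ numerically for $N\ge3$. Equation (23) reduces that task to a finite-time average with a known error.
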